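\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{mainthm}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}

\title[Holes and Boundary Dimension]{Harmonic Balls in Liouville Quantum Gravity:
Holes and Boundary Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For area measure, the mean value property singles out disks. Bou-Rabee and
Gwynne constructed the corresponding sets, called harmonic balls, for the
Liouville quantum gravity measure. They left open whether these sets are
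Jordan domains and whether their boundaries have dimension greater than one.
We answer both questions for every $\gamma\in(0,2)$. The harmonic ball of a
given mass almost surely has infinitely many holes, which accumulate at every
boundary point. Its harmonic measure gives no mass to the outer boundary or
to the boundary of any hole.

We also show that every nondegenerate continuum in the boundary has Euclidean
Hausdorff dimension at least $1+\delta(\gamma)$, and that the boundary has
dimension at least $d_\gamma/2>1$ in the Liouville quantum gravity metric.
The main tool is a local form of the mechanism by which Armstrong and Blank
produced mean value sets with holes.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}\label{Intro}

What does a ball look like if it is defined by the mean value property
instead of by distance? For Lebesgue measure the two definitions agree, by
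the theorems of Epstein--Schiffer \cite{ES} and Kuran \cite{Ku}. For another
measure on the plane, an obstacle problem produces a growing family of
domains with the mean value property, namely Hele--Shaw flow in an
inhomogeneous medium; see \cite{Sakai}. The topology of these domains depends
on the measure. Hedenmalm and Shimorin \cite{HS} proved that they remain
simply connected for a positive real-analytic density with subharmonic
logarithm. Ross and Witt Nystr\"om \cite{RWN} found smooth area forms for
which they do not.

We study the case of the Liouville quantum gravity (LQG) measure
$\mu=e^{\gamma h}\,dz$, where $h$ is a whole-plane Gaussian free field and
$\gamma\in(0,2)$. The resulting domains are conjectured to be the scaling
limits of internal diffusion limited aggregation on random planar maps, and
this has been proved for mated-CRT maps \cite{BRG2}.

\begin{definition}[Harmonic balls and holes]
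A bounded domain $\Lambda\ni0$ is a \emph{harmonic ball} centered at $0$ if
$\int_\Lambda u\,d\mu=\mu(\Lambda)u(0)$ for every $u$ harmonic near
$\overline\Lambda$. Its \emph{exterior} is $\C\setminus\overline\Lambda$.
A \emph{hole} is a bounded component of the exterior.
\end{definition}

The following statement collects what we need from the construction in
\cite{BRG}.

\begin{theorem}[Bou-Rabee--Gwynne]\label{BRGthm}
Almost surely there is an increasing family $(\Lambda_t)_{t>0}$ of harmonic
balls centered at $0$, each equal to the interior of its closure, together
with continuous functions $v_t:\C\setminus\{0\}\to[0,\infty)$ such that
\begin{equation}\label{eq:odo}
 \Delta v_t=\mu|_{\Lambda_t}-t\delta_0\quad\text{in }\C,
 \qquad v_t=0\quad\text{on }\C\setminus\Lambda_t .
\end{equation}
\end{theorem}

Here $v_t$ solves the obstacle problem with source $t\delta_0$, and
$\Lambda_t$ is the interior of the closure of $\{v_t>0\}$. The two sets
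differ by a $\mu$-null set, and $\mu(\Lambda_t)=t$. We call $\Lambda_t$ the
\emph{LQG harmonic ball of mass $t$}, and write $\omega_t$ for its harmonic
measure seen from $0$.

Bou-Rabee and Gwynne also proved that a typical $\Lambda_t$ is neither a
Lipschitz domain nor a ball for the LQG metric, and that each component of
its exterior is bounded by a Jordan curve. Two questions about its shape
remained open. The first is whether the exterior is connected, so that
$\Lambda_t$ is a Jordan domain. The second concerns the Hausdorff dimension
of $\partial\Lambda_t$, which was expected to exceed one in both the
Euclidean and the LQG metric. Our first theorem answers the first question
in the negative, however small $\gamma$ is.

\begin{mainthm}[Harmonic balls have infinitely many holes]\label{holes}
Let $\gamma\in(0,2)$ and $t>0$. The following hold almost surely.
\begin{enumerate}
\item $\omega_t$-almost every point is the center of arbitrarily small
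circles contained in $\Lambda_t$.
\item Every open set that meets $\partial\Lambda_t$ contains infinitely many
holes of $\Lambda_t$.
\item The boundary of each component of the exterior has
$\omega_t$-measure zero.
\end{enumerate}
In particular, $\Lambda_t$ is infinitely connected and is not a Jordan domain.
\end{mainthm}

Thus Brownian motion started at the center leaves $\Lambda_t$ at a point
that lies on none of the Jordan curves found in \cite{BRG}. The next two
theorems confirm both expected inequalities for the dimension.

\begin{mainthm}[Euclidean dimension]\label{euclid}
For each $\gamma\in(0,2)$ there is $\delta>0$ such that, almost surely, for
all $t>0$ simultaneously, every continuum in $\partial\Lambda_t$ with more
than one point has Euclidean Hausdorff dimension at least $1+\delta$. The
same bound holds for $O\cap\partial\Lambda_t$ whenever $O$ is open and meets
$\partial\Lambda_t$.
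\end{mainthm}

Let $D_h$ be the LQG metric and let $d_\gamma>2$ be the Hausdorff dimension
of $(\C,D_h)$.

\begin{mainthm}[LQG dimension]\label{quantum}
Let $\gamma\in(0,2)$ and $t>0$. Almost surely, every Borel set of positive
$\omega_t$-measure has $D_h$-Hausdorff dimension at least $d_\gamma/2$. In
particular, $O\cap\partial\Lambda_t$ has dimension at least $d_\gamma/2>1$
whenever $O$ is open and meets $\partial\Lambda_t$.
\end{mainthm}

For $\gamma=\sqrt{8/3}$, the case of uniform random planar maps, this lower
bound is $2$. We do not compute the exact value of either dimension. For
balls in the LQG metric the boundary dimensions are known \cite{Gw,GPS},
but those sets are different from the ones considered here.

The idea behind Theorems~\ref{holes} and~\ref{euclid} is due to Armstrong and
Blank \cite{AB}, who work with smooth deterministic operators. They use a
radial change of variables whose Jacobian concentrates mass in a small ball
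near the boundary of an averaging set. The concentrated mass makes the
Schwarz potential of that set negative. Since the solution of the obstacle
problem is nonnegative, its positivity set cannot absorb this mass and
encloses it instead, leaving a hole. Their example is a single global
configuration. We prove a local version that requires no knowledge of the
solution: a heavy ring inside a light ring, which we call a \emph{trap},
cannot be crossed until it has been completely surrounded. The LQG measure
contains traps at all scales. Points at the centers of infinitely many traps
give the holes, and the need to avoid traps keeps boundary curves from being
straight.

Several other ingredients have known sources. Lemma~\ref{nondeg} is a
qualitative deterministic relative of the Harnack-type estimate of
\cite{BRG}, and that paper also uses $\mu$-typical points to study typical
times. The passage from the rarity of straight runs to a dimension bound
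follows the method of Aizenman and Burchard \cite{AiBu}; see also Chayes
\cite{Ch}. Theorem~\ref{quantum} combines the Rademacher--Menshov argument
with the orthogonality of increments of Green functions, which underlies
Hadamard's variational formula; compare \cite{HN}.

Section~\ref{background} records the facts about LQG that we use.
Section~\ref{hm} relates $\mu$ to the measures $\omega_t$.
Section~\ref{enclosure} proves the deterministic enclosure principle, and
Section~\ref{traps} shows that traps are abundant. Theorem~\ref{holes} is
proved in Section~\ref{holesec}, and Theorems~\ref{euclid}
and~\ref{quantum} in Section~\ref{dimsec}.

\section{Assumptions, Notation, and Background}\label{background}

Fix $\gamma\in(0,2)$ and put
$$Q:=\frac2\gamma+\frac\gamma2,\qquad \beta:=2-\frac{\gamma^2}2,\qquad
\xi:=\frac{\gamma}{d_\gamma},\qquad\text{so that}\qquad
\xi(Q-\gamma)=\frac{\beta}{d_\gamma}.$$
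Let $h$ be the whole-plane Gaussian free field with covariance
$$\mathcal K(z,y):=\log\frac{\max\{|z|,1\}\max\{|y|,1\}}{|z-y|}.$$
Its average over $\partial B_r(z)$ is $h_r(z)$, and $h_1(0)=0$. The LQG
measure is $\mu=\mu_h:=\lim_{r\to0}r^{\gamma^2/2}e^{\gamma h_r(z)}\,dz$.
The following facts are standard; see \cite{DS,RV,BP}.

\begin{proposition}[The field and the measure]\label{field}
\leavevmode
\begin{enumerate}
\item Modulo additive constants, the law of $h$ is invariant under
translations and dilations. For fixed $z$, the process
$s\mapsto h_{e^s}(z)-h_1(z)$ is a two-sided Brownian motion.
\item For continuous $f$ we have $\mu_{h+f}=e^{\gamma f}\mu_h$. For fixed
$r>0$ we have $\mu_{h(r\cdot)+Q\log r}(A)=\mu_h(rA)$.
\item There are $0<\alpha_1<\alpha_2$, depending only on $\gamma$, such that
almost surely
$$C^{-1}s^{\alpha_2}\le\mu(B_s(y))\le Cs^{\alpha_1}$$
for all disks $B_s(y)$ in a given compact set, with a random constant $C$.
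The same holds for a zero-boundary field on compact subsets of its domain.
\item For measurable $F\ge0$,
$$\E\int F(h,z)\,\mu(dz)
=\int\E\bigl[F(h+\gamma\mathcal K(z,\cdot),z)\bigr]
\max\{|z|,1\}^{\gamma^2}\,dz.$$
\item Almost surely, for $\mu$-almost every $z$, we have
$\mu(B_r(z))=r^{\beta+o(1)}$ as $r\to0$.
\end{enumerate}
\end{proposition}

The metric $D_h$, constructed in \cite{DDDF,GM}, appears only in connection
with Theorem~\ref{quantum}. The inequality $d_\gamma>2$ is in \cite{DG}, and
\eqref{eq:cross} below is a case of \cite[Proposition~3.1]{DFGPS}.

\begin{proposition}[The metric]\label{metric}
Almost surely $D_h$ is a length metric that induces the Euclidean topology.
Lengths are locally determined by $h$, and adding a continuous function $f$
to $h$ multiplies the length element by $e^{\xi f}$. For fixed $r>0$,
$D_{h(r\cdot)+Q\log r}(x,y)=D_h(rx,ry)$. If $\mathcal L_r(z)$ denotes the
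$D_h$-distance between $\partial B_{r/2}(z)$ and $\partial B_r(z)$, then
\begin{equation}\label{eq:cross}
\Prob\bigl(\mathcal L_r(z)<T^{-1}r^{\xi Q}e^{\xi h_r(z)}\bigr)\le CT^{-1}
\qquad(T\ge1),
\end{equation}
with $C$ independent of $z$ and $r$.
\end{proposition}

Green functions are normalized by $\Delta G=-\delta$, and $G_V\nu$ is the
Green potential in $V$ of a measure $\nu$. Let $g_t$ be the Green function of
$\Lambda_t$ with pole $0$, extended by zero. It belongs to $W^{1,2}$ away
from the pole, increases with $t$, and satisfies
\begin{equation}\label{eq:green}
\Delta g_t=\omega_t-\delta_0\quad\text{in }\C .
\end{equation}
Other frequently used notation is listed below.

\begin{center}\small
\begin{tabular}{lll}
\hline
\textbf{Notation}&\textbf{Meaning}&\textbf{Reference}\\
\hline
$\Lambda_t,\ v_t$&Harmonic ball and its potential&\eqref{eq:odo}\\
$U(x,r)$&The annulus $\{r/2<|y-x|<9r\}$&Section~\ref{enclosure}\\
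$U_0(x,r)$&The closed annulus $\{r\le|y-x|\le8r\}$&Section~\ref{enclosure}\\
$m_-,\ m_+$&Lower and upper mass of the inner ring&\eqref{eq:mpm}\\
$\Pi$&Largest potential of the outer ring&\eqref{eq:Pi}\\
\hline
\end{tabular}
\end{center}

\section{Harmonic Measure via the Obstacle Problem}\label{hm}

The first lemma is the weak form of the Hele--Shaw law of motion. We include
a proof because the boundaries are rough.

\begin{lemma}[Disintegration of the measure]\label{disint}
For $0<s<t$,
$$\int_s^t\omega_u\,du=\mu|_{\Lambda_t\setminus\Lambda_s}.$$
Hence a $\mu$-null Borel set is $\omega_t$-null for Lebesgue-almost every
$t$. Moreover, the support of $\omega_t$ is $\partial\Lambda_t$ for every $t$.
\end{lemma}

\begin{proof}
By \eqref{eq:odo}, the function $v_t-v_s-(t-s)g_s$ is bounded and harmonic in
$\Lambda_s$. Its boundary values at regular points are those of $v_t$, so it
is nonnegative in $\Lambda_s$. Outside $\Lambda_s$ it equals $v_t\ge0$. The
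function $v_t-v_s-(t-s)g_t$ is subharmonic in $\Lambda_t$, has nonpositive
upper limits on $\partial\Lambda_t$, and vanishes outside. Therefore
$$(t-s)g_s\le v_t-v_s\le(t-s)g_t\quad\text{in }\C\setminus\{0\}.$$
Apply this on each interval of a partition of $[s,t]$. Since
$u\mapsto g_u(y)$ is monotone, refining the partition gives
$v_t-v_s=\int_s^tg_u\,du$. Taking Laplacians proves the identity.

Let $B\not\ni0$ be a disk centered on $\partial\Lambda_t$. It meets the
exterior, because $\Lambda_t$ is the interior of its closure. If
$\omega_t(B)=0$, then by \eqref{eq:green} $g_t$ agrees almost everywhere in
$B$ with a harmonic function. This function vanishes on
$B\setminus\overline{\Lambda_t}$ and is positive on $B\cap\Lambda_t$, which
is impossible.
\end{proof}

\begin{lemma}[From almost every time to a fixed time]\label{fixed}
Consider a measurable property of the pair $(\Lambda_t,D_h)$ that is
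unchanged by dilating the plane and by multiplying the metric by a constant.
If almost surely it holds for Lebesgue-almost every $t$, then for each fixed
$t>0$ it holds almost surely.
\end{lemma}

\begin{proof}
Let $N(h)$ be the Lebesgue-null set of times at which the property fails.
Put $h^s:=h(e^s\cdot)-h_{e^s}(0)$, which has the law of $h$, and
$X_s:=h_{e^s}(0)+Qs$. By Proposition~\ref{field}(2),
$\mu_{h^s}(A)=e^{-\gamma X_s}\mu_h(e^sA)$. The obstacle problem is covariant
under dilations and constant multiples of the measure, so
$$\Lambda_t(h^s)=e^{-s}\Lambda_{te^{\gamma X_s}}(h).$$
The metrics correspond up to a constant factor. Consequently
$\Prob(t\in N(h))=\Prob(te^{\gamma X_s}\in N(h))$ for every $s$, and
$$\Prob(t\in N(h))=\E\int_0^1\mathbf 1\{te^{\gamma X_s}\in N(h)\}\,ds .$$
The process $X$ is a Brownian motion with drift, so its occupation measure is
almost surely absolutely continuous. The last integral therefore vanishes.
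\end{proof}

\section{The Enclosure Principle}\label{enclosure}

This section is deterministic, and $\mu$ may be any Radon measure that
charges every nonempty open set. For $x\in\C$ and $r>0$ we use the annuli
$U_0(x,r)\subset U(x,r)$ of Section~\ref{background}. The mass of an inner
ring is measured by
\begin{equation}\label{eq:mpm}
m_-:=\inf s^{-\alpha_2}\mu(B_{sr}(y)),\qquad
m_+:=\sup s^{-\alpha_1}\mu(B_{sr}(y)),
\end{equation}
where $2r\le|y-x|\le4r$ and $0<s\le1$. The mass of an outer ring is measured
by
\begin{equation}\label{eq:Pi}
\Pi:=\sup_AG_A\mu,\qquad A:=\{6r<|y-x|<8r\}.
\end{equation}
All three quantities depend only on $\mu|_{U_0(x,r)}$. They are increasing
and homogeneous of degree one in $\mu$, and they are unchanged when $\mu$ and
the annulus are moved by the same similarity.

A \emph{local solution} in a disk $B$ is a pair $(v,\Lambda)$, where
$\Lambda$ is open, $v\ge0$ is continuous in $B$, $v=0$ on $B\setminus\Lambda$,
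and $\Delta v=\mu|_\Lambda$ in $B$. In particular $v$ is subharmonic. For the
LQG measure, $(v_t,\Lambda_t)$ is a local solution in every disk that does
not contain $0$.

\begin{lemma}[Nondegeneracy]\label{nondeg}
For each $L\ge1$ there is $c_L>0$ with the following property. Suppose that
$0<m_-<\infty$ and $m_+\le Lm_-$. If $(v,\Lambda)$ is a local solution in
$B_{9r}(x)$ and $v\le c_Lm_-$ on $B_{4r}(x)$, then $v=0$ on $B_{3r}(x)$.
\end{lemma}

\begin{proof}
Normalize $x=0$, $r=1$, and $m_-=1$. Constants depend only on $L$,
$\alpha_1$, and $\alpha_2$. Put $V(a):=\max_{|y|\le a}v=\max_{|y|=a}v$.

\textit{Step 1: A single decay step.}
We claim that if $3\le a-2s<a\le4$ and $V(a)\le s^{\alpha_2}/10$, then
\begin{equation}\label{eq:decay}
V(a-2s)\le\Bigl(1-\frac{c}{\log(1/s)}\Bigr)V(a).
\end{equation}
Fix $y$ with $|y|=a-2s$, and note that $s\le1/2$. Let $\nu:=\mu|_{B_s(y)}$,
whose total mass satisfies $|\nu|\ge s^{\alpha_2}$. Let
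$P:=G_{B_{2s}(y)}\nu$ and $p:=\sup P$. The function $P$ is continuous, since
$m_+<\infty$, and
$$p\ge P(y)\ge\frac{\log2}{2\pi}|\nu|\ge\frac{|\nu|}{10}\ge V(a).$$
For $w\in B_{2s}(y)$, splitting the integral at
$\sigma:=s^{\alpha_2/\alpha_1}$ gives
$$2\pi P(w)\le\int_0^{4s}\nu(B_u(w))\frac{du}{u}
\le\frac{L}{\alpha_1}s^{\alpha_2}+|\nu|\log\frac{4s}{\sigma}
\le C|\nu|\log\frac1s .$$
Thus $P(y)/p\ge c/\log(1/s)$.

The function $\phi:=V(a)(1-P/p)$ is nonnegative on $B_{2s}(y)$, is at least
$v$ on the boundary, and satisfies $\Delta\phi=(V(a)/p)\nu\le\mu$. The open
set $\{v>\phi\}$ lies in $\Lambda$, so $v-\phi$ is subharmonic on it. By the
maximum principle this set is empty. Hence $v(y)\le\phi(y)$, which proves
\eqref{eq:decay}.

\textit{Step 2: Iteration.}
Suppose $V(a)\le2^{-j\alpha_2}/10$. Applying \eqref{eq:decay} at most $Cj$
times with $s=2^{-j}$ lowers this bound to $2^{-(j+1)\alpha_2}/10$, and
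lowers the radius by at most $2Cj2^{-j}$. Choose $j_0$ with
$\sum_{j\ge j_0}2Cj2^{-j}\le1$, and set $c_L:=2^{-j_0\alpha_2}/10$. Starting
from $a=4$, the radius never falls below $3$ and the bounds tend to zero.
Hence $V(3)=0$.
\end{proof}

Let $C_H$ be a constant such that
$\max_{|y|=7}H\le C_H\min_{|y|=7}H$ for every nonnegative harmonic function
$H$ on $\{6<|y|<8\}$.

\begin{definition}[Traps]\label{trapdef}
The annulus $U(x,r)$ is an \emph{$L$-trap} for $\mu$ if $0<m_-<\infty$ and
$$\frac{m_+}{m_-}\le L,\qquad \frac{\Pi}{m_-}\le\frac{c_L}{C_H}.$$
Its \emph{core} is $B_{3r}(x)$ and its \emph{rim} is $\partial B_{7r}(x)$.
\end{definition}

\begin{proposition}[Enclosure]\label{enclose}
Let $U(x,r)$ be an $L$-trap and let $(v,\Lambda)$ be a local solution in
$B_{9r}(x)$. If $\Lambda$ meets the core, then $\Lambda$ contains the entire
rim.
\end{proposition}

\begin{proof}
Suppose that a point $z$ of the rim is not in $\Lambda$, so that $v(z)=0$.
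The function $H:=v+G_A(\mu|_\Lambda)$ is nonnegative and harmonic in $A$, and
$H(z)\le\Pi$. Therefore $v\le H\le C_H\Pi\le c_Lm_-$ on the rim. By
subharmonicity the same bound holds in $B_{7r}(x)$. Lemma~\ref{nondeg} shows
that $v=0$ on the core, and hence $\mu(\Lambda\cap B_{3r}(x))=0$. This set is
open, so it is empty.
\end{proof}

\section{Traps for the LQG Measure}\label{traps}

We return to $\mu=\mu_h$. The next estimate is uniform over the sizes and
positions of the annuli, so it applies both to concentric annuli and to
annuli placed side by side.

\begin{proposition}[Abundance of traps]\label{abundant}
There are $L\ge1$ and $\rho\in(0,1)$, depending only on $\gamma$, with the
following property. Let $U_i=U(x_i,r_i)$, $1\le i\le k$, be deterministic
disjoint annuli. Let $f$ be a deterministic continuous function on their
union whose oscillation on each $U_0(x_i,r_i)$ is at most $7$. Then
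$$\Prob\bigl(\text{no $U_i$ is an $L$-trap for $e^{\gamma f}\mu$}\bigr)
\le2\rho^k.$$
\end{proposition}

\begin{proof}
\textit{Step 1: The harmonic part.}
By the Markov property, modulo an additive constant,
$h=\mathfrak h+\sum_ih^{(i)}$. Here $h^{(i)}$ is a zero-boundary field on
$U_i$, the field $\mathfrak h$ is harmonic in each $U_i$, and all the
summands are independent. The additive constant has no effect on traps. Put
$$Y_i:=\frac1{2\pi}\int_{3r_i/4<|y-x_i|<17r_i/2}|\nabla\mathfrak h|^2\,dy,
\qquad Y:=\sum_iY_i .$$
The restriction of $\mathfrak h$ to $U_i$ is the harmonic part of $h$ in
$U_i$. By Proposition~\ref{field}(1), $\E Y_i$ is therefore a finite
universal constant $C_0$.

Since the annuli are disjoint, the quadratic form $Y$ is bounded by the
squared Cameron--Martin norm $\frac1{2\pi}\int_\C|\nabla\,\cdot\,|^2$.
Diagonalizing it gives $Y=\sum_j\lambda_j\zeta_j^2$, with independent
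standard Gaussians $\zeta_j$, $0\le\lambda_j\le1$, and
$\sum_j\lambda_j=C_0k$. Thus
$$\E e^{Y/4}=\prod_j(1-\lambda_j/2)^{-1/2}\le e^{C_0k/2},
\qquad \Prob\bigl(Y>(2C_0+4)k\bigr)\le e^{-k}.$$
Outside this event, at least $k/2$ indices satisfy $Y_i\le4C_0+8$. For these
indices, interior gradient estimates bound the oscillation of
$\mathfrak h+f$ on $U_0(x_i,r_i)$ by a universal constant $\Theta$.

\textit{Step 2: A radial concentration of mass.}
Let $h^\circ$ be a zero-boundary field on $U(0,1)$. For its measure, $m_-$ is
positive and $m_\pm$ and $\Pi$ are finite, by Proposition~\ref{field}(3).
Choose $L$ so that the first of the inequalities
\begin{equation}\label{eq:margin}
\frac{m_+}{m_-}\le e^{-\gamma\Theta}L,\qquad
\frac{\Pi}{m_-}\le e^{-\gamma\Theta}\frac{c_L}{C_H}
\end{equation}
holds with probability at least $3/4$. Let $\psi\in C_c^\infty(U(0,1))$ be
radial, equal to $1$ for $1\le|y|\le5$, and equal to $0$ for $|y|\ge6$.
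Adding $\lambda\psi$ to the field leaves $m_+/m_-$ unchanged and multiplies
$\Pi/m_-$ by $e^{-\gamma\lambda}$. For large $\lambda$, both inequalities in
\eqref{eq:margin} thus hold for $h^\circ+\lambda\psi$ with probability at
least $1/2$. By the Cameron--Martin theorem they hold for $h^\circ$ with some
probability $p_0>0$.

\textit{Step 3: Independence.}
On $U_i$, the measure $e^{\gamma f}\mu$ is a constant multiple of
$e^{\gamma(\mathfrak h+f)}\mu_{h^{(i)}}$. Suppose that $\mathfrak h+f$
oscillates by at most $\Theta$ on $U_0(x_i,r_i)$. The factor
$e^{\gamma(\mathfrak h+f)}$ then changes each ratio in \eqref{eq:margin} by a
factor of at most $e^{\gamma\Theta}$. So $U_i$ is an $L$-trap whenever
$h^{(i)}$ satisfies \eqref{eq:margin}. These events have probability $p_0$
by scaling, and they are independent of one another and of $\mathfrak h$.
The probability in the statement is at most $e^{-k}+(1-p_0)^{k/2}$.
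\end{proof}

From now on $L$ is this constant, and a trap is an $L$-trap.

\begin{remark}[Comparison with the deterministic example]
The bump $\lambda\psi$ takes the place of the radial diffeomorphism in
\cite[Section~7]{AB}. There the concentration is built into the coefficients.
Here it has a fixed Dirichlet energy at every scale, so the field produces it
with a probability that does not depend on the scale.
\end{remark}

\section{Holes in Harmonic Balls}\label{holesec}

\begin{lemma}[Typical points are trapped]\label{typical}
Almost surely, for $\mu$-almost every $z$, the annulus $U(z,20^{-j})$ is a
trap for infinitely many $j$.
\end{lemma}

\begin{proof}
By Proposition~\ref{field}(4), it suffices to prove this almost surely for a
fixed $z$ and the field $h+f$, where $f:=\gamma\mathcal K(z,\cdot)$. The
annuli $U(z,20^{-j})$ are disjoint. For large $j$, the oscillation of $f$ on
$U_0(z,20^{-j})$ is at most $\gamma(\log8+1)<7$. For every large $J$,
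Proposition~\ref{abundant} shows that the probability of having no trap with
$J<j\le J+k$ is at most $2\rho^k$. Let $k\to\infty$ and take the union
over $J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{holes}]
By Lemmas~\ref{typical} and~\ref{disint}, for almost every $t$,
$\omega_t$-almost every $z$ is the center of arbitrarily small traps. Such a
point lies on $\partial\Lambda_t$, so $\Lambda_t$ meets the cores of these
traps. Once the traps are so small that their outer disks omit $0$,
Proposition~\ref{enclose} shows that their rims lie in $\Lambda_t$. This
proves (1) for almost every $t$. Lemma~\ref{fixed} then gives (1) for each
fixed $t$.

The other assertions follow from (1). An open set $O$ that meets
$\partial\Lambda_t$ has positive $\omega_t$-measure by Lemma~\ref{disint}.
It therefore contains a point $z\in\partial\Lambda_t$ as in (1). Each of the
small circles about $z$ surrounds a point of the exterior, since $\Lambda_t$
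is the interior of its closure. The component of the exterior containing
that point cannot cross the circle. Thus $O$ contains holes of arbitrarily
small diameter, which proves (2).

The closure of a component of the exterior is a connected subset of
$\C\setminus\Lambda_t$ with more than one point. It cannot contain a point
as in (1), which proves (3). Finally, each point as in (1) is by itself a
component of $\C\setminus\Lambda_t$, and such points are dense in the
infinite set $\partial\Lambda_t$. Hence $\Lambda_t$ is infinitely connected.
\end{proof}

\begin{remark}[Exceptional times]
The proof also shows that, almost surely, the conclusions of
Theorem~\ref{holes} hold for Lebesgue-almost every $t$. It does not decide
whether there are exceptional random times at which $\Lambda_t$ has no hole.
\end{remark}

\section{The Dimension of the Boundary}\label{dimsec}

\subsection{The Euclidean dimension}

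We use two facts about continua; see \cite[Chapter~V]{Nadler}. First, each
point of a continuum $X$ lies in subcontinua of every diameter between $0$
and $\operatorname{diam}X$. Second, each component of a nonempty proper
closed subset of $X$ meets the relative boundary of that subset.

Let $q$ be a large integer, to be fixed below, and set
$$\eps:=\frac1{40q},\qquad M:=\eps^{-3},\qquad \ell_j:=M^{-j}.$$
For $a,b\in\C$ with $|a-b|\ge\ell_j/2$, the \emph{row of level $j$} from $a$
to $b$ consists of the $q$ annuli
$$U\Bigl(a+20i\eps\ell_j\frac{b-a}{|b-a|},\ \eps\ell_j\Bigr),
\qquad 1\le i\le q .$$
Their centers lie on $[a,b]$, and their outer disks are at distance at least
$2\eps\ell_j$ from one another.

\begin{lemma}[Subdivision]\label{subdiv}
Let $P$ be a continuum of diameter $\ell_j$. Then $P$ contains $n\ge M-3$
continua of diameter $\ell_{j+1}$ at mutual distance at least $\ell_{j+2}$,
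and at least one of the following holds.
\begin{enumerate}
\item $n>(1+\eps^2)M$.
\item There are $a',b'\in\ell_{j+1}\Z^2$, each within $\ell_{j+1}$ of $P$
and with $|a'-b'|\ge\ell_j/2$, such that $P$ meets the core of every annulus
in the row of level $j$ from $a'$ to $b'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\ell:=\ell_{j+1}$, and choose $a,b\in P$ with $|a-b|=\ell_j=M\ell$.
Put $X_0:=P$ and $x_0:=a$. Suppose that a continuum $X_i$ contains $x_i$ and
$b$, and that $|x_i-b|>2\ell$. Choose a continuum $P_i\subset X_i$ of
diameter $\ell$ containing $x_i$. Let $O_i$ be the open
$(\ell/M)$-neighborhood of $P_i$, and let $X_{i+1}$ be the component of
$X_i\setminus O_i$ containing $b$. Choose
$x_{i+1}\in X_{i+1}\cap\partial O_i$. Then $|x_{i+1}-x_i|\le(1+1/M)\ell$.

The sets $P_i$ are at mutual distance at least $\ell/M$, so the process stops
at some $n$ with $|x_n-b|\le2\ell$. The polygon $x_0,\dots,x_n,b$ has length
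at least $M\ell$ and at most $n(1+1/M)\ell+2\ell$. Hence $n\ge M-3$.

Suppose that $n\le(1+\eps^2)M$. The polygon then has length at most
$(1+2\eps^2)\ell_j$. It lies in the ellipse with foci $a,b$ and this major
axis, and hence within $2\eps\ell_j$ of the line through $a$ and $b$. Its
projection to that line covers $[a,b]$, its vertices lie in $P$, and its
sides have length at most $2\ell$. So each point of $[a,b]$ is within
$2\eps\ell_j+\ell$ of $P$. Let $a',b'$ be points of $\ell\Z^2$ nearest to
$a,b$. Each point of $[a',b']$ is within $2\eps\ell_j+2\ell<3\eps\ell_j$ of
$P$, which gives (2).
\end{proof}

A \emph{pattern of depth $k$ in $B_R(0)$} consists of a point
$z\in\ell_k\Z^2\cap B_R(0)$, a set $J\subset\{0,\dots,k-1\}$ with
$|J|\ge k/4$, and, for each $j\in J$, a row of level $j$ between two points
of $\ell_{j+1}\Z^2\cap B_{3\ell_j}(z)$.

\begin{lemma}[Patterns contain traps]\label{patterns}
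If $q$ is large enough, depending only on $\gamma$, then almost surely, for
every $R$ and all sufficiently large $k$, every pattern of depth $k$ in
$B_R(0)$ contains a trap.
\end{lemma}

\begin{proof}
There are at most $C_RM^{2k}2^k(7M)^{4k}$ patterns. In a given pattern, the
row of level $j$ lies in $B_{4\ell_j}(z)$. At most one of its annuli meets
$B_{4\ell_{j+1}}(z)$, since $8\ell_{j+1}<2\eps\ell_j$. Discard that annulus
from each row. The remaining annuli are disjoint, and there are at least
$(q-1)k/4$ of them. By Proposition~\ref{abundant} with $f=0$, the probability
that some pattern contains no trap is at most
$$2C_R\bigl(2\cdot7^4M^6\rho^{(q-1)/4}\bigr)^k .$$
Since $M=(40q)^3$, the expression in parentheses is less than $1/2$ for large
$q$. Apply the Borel--Cantelli lemma for each integer $R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{euclid}]
Fix $q$ as in Lemma~\ref{patterns}. We have
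$(1-3\eps^3)(1+\eps^2)^{1/2}>1$, because $\eps\le1/40$. Define $\delta>0$ by
$$M^\delta=(1-3\eps^3)(1+\eps^2)^{1/2}.$$
We work on the event of Lemma~\ref{patterns}, which does not involve $t$.

\textit{Step 1: A tree of continua.}
Let $K\subset\partial\Lambda_t$ be a continuum with more than one point.
Choose $k_0\ge0$ so that $\ell_{k_0}$ is smaller than both
$\operatorname{diam}K$ and $\operatorname{dist}(0,K)$. Start with a
subcontinuum of diameter $\ell_{k_0}$ and apply Lemma~\ref{subdiv}
repeatedly. This produces a tree whose nodes of level $k$ are continua of
diameter $\ell_k$ at mutual distance at least $\ell_{k+1}$. Call a node
\emph{straight} if alternative (1) fails for it.

Let $P$ be a straight node of level $j$, and consider an annulus in its row.
The set $P$ meets the core, so $\Lambda_t$ does too. Since $P$ is connected
and has diameter $\ell_j>14\eps\ell_j$, it also meets the rim. The rim is
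therefore not contained in $\Lambda_t$. The outer disk omits $0$, by the
choice of $k_0$. Proposition~\ref{enclose} shows that this annulus is not a
trap.

\textit{Step 2: Few ancestors are straight.}
Let $P$ be a node of level $k$, and choose $z\in\ell_k\Z^2$ within $\ell_k$
of $P$. The endpoints of the row of a straight ancestor of level $j$ are
within $\ell_{j+1}+\ell_j+\ell_k<3\ell_j$ of $z$. If $P$ had at least $k/4$
straight ancestors, their rows would form a pattern of depth $k$ with no
trap, in a disk $B_R(0)$ depending only on $K$. This is impossible for large
$k$. Thus, for all large $k$, every node of level $k$ has at least $k/2$
ancestors that are not straight.

\textit{Step 3: A mass distribution.}
Give the root mass one and divide the mass of each node equally among its
children. This defines a probability measure on $K$. For large $k$, each
node of level $k$ has mass at most
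$$(M-3)^{-(k-k_0)}(1+\eps^2)^{-k/2}=(M-3)^{k_0}\ell_k^{1+\delta}.$$
A set whose diameter $d$ lies in $[\ell_{k+2},\ell_{k+1})$ meets at most one
such node, so its mass is at most $Cd^{1+\delta}$. The mass distribution
principle gives $\dim_HK\ge1+\delta$.

Finally, let $O$ be open and meet $\partial\Lambda_t$. Take a closed disk in
$O$ centered on $\partial\Lambda_t$. It contains points of $\Lambda_t$ and of
the exterior, so it is separated by its intersection with
$\partial\Lambda_t$. A totally disconnected compact set cannot separate a
disk. This intersection therefore contains a continuum with more than one
point.
\end{proof}

\subsection{The LQG dimension}

The following estimate shows that few squares receive much harmonic measure
at any time during the growth. It uses only the fact that the domains
increase. For a square $S$, we write $3S$ and $5S$ for its concentric dilates.

\begin{lemma}[A maximal inequality]\label{maximal}
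Fix $0<t_0<t_1$. Let $\mathcal S_r$ be the family of squares of the grid
$r\Z^2$ that meet $\overline{\Lambda_{t_1}}\setminus\Lambda_{t_0}$. For all
small $r$,
$$\sum_{S\in\mathcal S_r}\ \sup_{t_0\le t\le t_1}\omega_t(3S)^2
\le C\log^2\frac1r,$$
where $C$ does not depend on $r$.
\end{lemma}

\begin{proof}
Write $\langle u,w\rangle:=\int\nabla u\cdot\nabla w$ and
$\|u\|^2:=\langle u,u\rangle$. For $s<t$, the function $g_t-g_s$ belongs to
$W^{1,2}_0(\Lambda_t)$ and is harmonic in $\Lambda_s$. It is therefore
orthogonal to $W^{1,2}_0(\Lambda_s)$. Thus the increments of $t\mapsto g_t$
over nonoverlapping intervals are orthogonal.

Choose smooth functions $0\le\varphi_S\le1$, equal to $1$ on $3S$ and
supported in $5S$, with $\|\varphi_S\|\le C$. For small $r$ they vanish near
$0$. By \eqref{eq:green},
\begin{equation}\label{eq:test}
\omega_t(3S)\le\int\varphi_S\,d\omega_t
=\int\varphi_S\,d\omega_{t_0}-\langle g_t-g_{t_0},\varphi_S\rangle .
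\end{equation}
The supports have bounded overlap. Hence
$\sum_S(\int\varphi_S\,d\omega_{t_0})^2\le C$, and
\begin{equation}\label{eq:bessel}
\sum_S\langle u,\varphi_S\rangle^2\le C\|u\|^2
\qquad(u\in W^{1,2}(\C)).
\end{equation}

For each $S$, choose a time at which $\omega_t(3S)$ is at least half of its
supremum. Include these times in a list $t_0=s_0\le\dots\le s_N=t_1$, with
$N=2^m\le Cr^{-2}$ and repetitions allowed. For each $0\le l\le m$, cut the
list into $2^l$ consecutive blocks with equally many steps. Let $u_{l,i}$ be
the increment of $g$ over the $i$th block. Orthogonality gives
$\sum_i\|u_{l,i}\|^2=\|g_{t_1}-g_{t_0}\|^2$ for every $l$.

Each $g_{s_j}-g_{t_0}$ is a sum of block increments, with at most one for
each $l$. By the Cauchy--Schwarz inequality and \eqref{eq:bessel},
$$\sum_S\max_j\langle g_{s_j}-g_{t_0},\varphi_S\rangle^2
\le(m+1)\sum_{l,i}\sum_S\langle u_{l,i},\varphi_S\rangle^2
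\le C(m+1)^2\|g_{t_1}-g_{t_0}\|^2 .$$
Together with \eqref{eq:test}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{quantum}]
Throughout, $r$ runs over the numbers $2^{-j}$, and $\eta>0$ is a small
rational number.

\textit{Step 1: Harmonic measure near typical points.}
Fix rational $0<t_0<t_1$. Let $F_r$ be the union of the squares
$S\in\mathcal S_r$ with
$$\mu(S)\le r^{\beta-\eta}\qquad\text{and}\qquad
\sup_{t_0\le t\le t_1}\omega_t(3S)>r^{\beta/2-\eta}.$$
By Lemma~\ref{maximal} there are at most $Cr^{-\beta+2\eta}\log^2(1/r)$ of
them. Thus $\mu(F_r)\le Cr^\eta\log^2(1/r)$, which is summable in $r$. By the
Borel--Cantelli lemma, $\mu$-almost every point lies in only finitely many
$F_r$. By Proposition~\ref{field}(5), a grid square containing a
$\mu$-typical point satisfies the first inequality for all small $r$. Hence,
for $\mu$-almost every $z\in\overline{\Lambda_{t_1}}\setminus\Lambda_{t_0}$,
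\begin{equation}\label{eq:hmbound}
\sup_{t_0\le t\le t_1}\omega_t(B_r(z))\le r^{\beta/2-\eta}
\qquad\text{for all small }r.
\end{equation}

\textit{Step 2: Distances near typical points.}
Fix $z$. We have $h_r(z)=o(\log(1/r))$ by Proposition~\ref{field}(1). Then
\eqref{eq:cross} and the Borel--Cantelli lemma give
$\mathcal L_r(z)\ge r^{\xi Q+\eta/2}$ for all small $r$, almost surely.
Adding $\gamma\mathcal K(z,\cdot)$ to the field multiplies lengths in
$\overline{B_r(z)}\setminus B_{r/2}(z)$ by at least $cr^{-\xi\gamma}$. Recall
that $\xi(Q-\gamma)=\beta/d_\gamma$. Proposition~\ref{field}(4) now shows
that, almost surely, for $\mu$-almost every $z$,
\begin{equation}\label{eq:dist}
D_h\bigl(z,\C\setminus B_r(z)\bigr)\ge\mathcal L_r(z)
\ge r^{\beta/d_\gamma+\eta}\qquad\text{for all small }r.
\end{equation}

\textit{Step 3: The local dimension.}
Let $\mathcal B_s(z)$ be the open $D_h$-ball of radius $s$. By
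Lemma~\ref{disint}, for almost every $t\in[t_0,t_1]$, both \eqref{eq:hmbound}
and \eqref{eq:dist} hold at $\omega_t$-almost every $z$. For such $z$ and
$s=r^{\beta/d_\gamma+\eta}$ small, we have $\mathcal B_s(z)\subset B_r(z)$,
and so $\omega_t(\mathcal B_s(z))\le r^{\beta/2-\eta}$. These radii $s$ form
a geometric sequence. Letting $\eta\to0$ and varying $t_0,t_1$, we obtain,
for almost every $t>0$,
$$\liminf_{s\to0}\frac{\log\omega_t(\mathcal B_s(z))}{\log s}
\ge\frac{d_\gamma}{2}\qquad\text{for $\omega_t$-almost every }z.$$
By Lemma~\ref{fixed}, this holds almost surely for each fixed $t$. The mass
distribution principle in $(\C,D_h)$ gives the first assertion. The second
follows because $\omega_t$ has support $\partial\Lambda_t$.
\end{proof}

\begin{remark}[Two parts of the boundary]
Theorem~\ref{euclid} applies to the outer boundary and to the boundary of
each hole. By Theorem~\ref{holes}(3), the bound in Theorem~\ref{quantum}
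remains valid after all of these curves are removed. We do not obtain a
bound greater than one for the LQG dimension of an individual boundary curve.
\end{remark}

\end{document}
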